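\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{proposition*}{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Boolean functions with small weak spectral norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In this note we extend the structure theorem for integer-valued functions of small spectral norm to functions whose Fourier transform is only small in weak $\ell_1$. We work in $G:=\F_2^n$, and no constant below depends on $n$.

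For $r \in G$ put $\chi_r(x):=(-1)^{r^tx}$, and for $f:G \to \R$ put $\wh{f}(r):=\E_{x}f(x)\chi_r(x)$. Let $f^*(1) \geq f^*(2)\geq \cdots$ be the numbers $|\wh{f}(r)|$ in decreasing order, followed by zeros. The \textit{spectral norm} and the \textit{weak spectral norm} (the latter is only a quasi-norm) are
\[
\|f\|_A:=\sum_{s \geq 1}f^*(s) \quad\text{and}\quad \|f\|_w:=\max_{s \geq 1}sf^*(s).
\]
Thus $\|f\|_w \leq \|f\|_A$, and at most $\|f\|_w/\lambda$ Fourier coefficients have modulus at least $\lambda$.

Interest in the spectral norm of Boolean functions comes partly from the learning algorithm of Kushilevitz and Mansour \cite{km}. That algorithm uses the norm only through the tail estimate $\sum_{i \geq s}f^*(i)^2 =O(\|f\|_A^2/s)$. The same estimate holds with $\|f\|_w$ in place of $\|f\|_A$. Conversely, if $\sum_{i \geq s}f^*(i)^2 \leq K^2/s$ for all $s$ then $\|f\|_w \leq 2K$. So it is the weak norm that describes the functions with this rate of sparse approximation, and we should like to know what they look like.

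Examples are easy to find. If $f=\sum_i\pm 1_{V_i}$, where at most $B$ of the subspaces $V_i \leq G$ have any one dimension, then $\|f\|_w=O(B\log 2B)$, however many terms there are in total (Lemma \ref{lem.conv}). Our main result is that all examples are of this kind.

\begin{theorem}\label{thm.main}
Suppose that $K \geq 2$ and that $f$ is integer-valued with $\|f\|_w \leq K$. Then there are subspaces $V_1,\dots,V_L \leq G$, at most $\exp(O(K^2\log^3K))$ of any one dimension, such that
\[
f=\sum_{i=1}^L\pm 1_{V_i} \quad\text{and}\quad L \leq \|f\|_A\exp(O(K^2\log^3K)).
\]
\end{theorem}

Under the stronger hypothesis $\|f\|_A \leq M$, Green and Sanders \cite{gs} obtained such a representation with $L \leq \exp(\exp(O(M^4)))$, and Sanders \cite[Theorem 1.1]{san} reduced this to $\exp(M^{3+o(1)})$. For Boolean $f$, Shpilka, Tal and Volk \cite{stv} have the bound $\exp(O(M(M+\log n)))$. More recently the work of Beke, Goh, Hatami, Jaffe and Naylor, together with an argument of Carenini, has given $\exp(O(M^4))$ cosets in every finite group; see \cite[\S4]{bghjn}.

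Theorem \ref{thm.main} contains Sanders' theorem with a smaller exponent, and when $\|f\|_A \leq M$ our argument gives $L \leq \exp(O(M^2\log M))$. The main point, though, is that the bound is linear in the spectral norm, and only the weak norm is exponentiated. The two can be far apart. Let $n$ be even and let $f$ indicate those $x$ whose first non-zero coordinate has odd index. Then $\|f\|_A=\Theta(n)$, so the earlier bounds are worse than trivial. On the other hand $\|f\|_w \leq 1$, and Theorem \ref{thm.main} gives the correct order $L=O(n)$.

The proof also bounds $L$ when the spectral norm is not controlled at all. For instance, $\ell_1$ may be replaced by any Lorentz space $\ell_{1,q}$ with $q$ finite.

\begin{corollary}\label{cor.lor}
Suppose that $1 \leq q<\infty$, $M \geq 2$, and $f$ is integer-valued with $\sum_s s^{q-1}f^*(s)^q \leq M^q$. Then $f=\sum_{i=1}^L\pm1_{V_i}$ for some $V_i \leq G$ and $L \leq \exp(O_q(M^2\log^3M))$.
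\end{corollary}

The example above shows that this fails at $q=\infty$. In fact we can say exactly which symmetric norms will do.

\begin{corollary}\label{cor.sym}
Let $\|\cdot\|_X$ be a norm on finitely supported real sequences which is invariant under permutations and changes of sign. The following are equivalent.
\begin{enumerate}
\item For every $M$ there is an $L$ such that, for all $n$, every integer-valued $f$ with $\|f^*\|_X \leq M$ is a signed sum of at most $L$ indicator functions of subspaces.
\item $\|(1_{V_1}+\dots+1_{V_L})^*\|_X \to \infty$ as $L \to \infty$, uniformly over all $n$ and all chains $V_1 \supseteq \dots \supseteq V_L$ of subspaces.
\end{enumerate}
\end{corollary}

So the hypotheses here are the right ones qualitatively. We do not claim this for the bounds. One would like a polynomial dependence on $K$, or at least on $M$ in the theorem of Green and Sanders, and we neither prove nor disprove this.

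\section{Outline and deduction of the main results}

The proofs in \cite{gs,san,bghjn} proceed by an induction which reduces a norm by a definite amount at each step. This is not available for the weak norm, as the example above shows. Instead we cut $f$ separately at every scale $2^{-j}$. We find an integer-valued $u_j$ which plays the part of the sum of those $\pm1_{V_i}$ of codimension greater than $j$, and then we decompose the differences $u_j-u_{j+1}$.

We begin with notation. The norms $\|\cdot\|_p$ refer to the uniform probability measure on $G$, and $\|y\|_\T$ is the distance from $y \in \R$ to $\Z$. We write $e(y):=\exp(2\pi \mathrm{i} y)$. For $U \leq G$ let
\[
P_U\phi(x):=\E_{h \in U^\perp}\phi(x+h)=\sum_{r \in U}\wh{\phi}(r)\chi_r(x),
\]
so that
\begin{equation}\label{eqn.proj}
P_UP_{U'}=P_{U\cap U'} \quad\text{and}\quad \|P_U\phi\|_\infty \leq |U|\|\phi\|_1.
\end{equation}
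A \textit{family} is a tuple $\cU=(U_1,\dots,U_k)$ of subspaces with $k \geq 1$, and $\Omega(\cU):=G\setminus\bigcup_aU_a$. Its \textit{$j$-excess} is $\sum_a(\dim U_a-j)_+$. It is \textit{$(j,g)$-separated} if $|U_a\cap U_b| \leq 2^{j-g}$ whenever $a \neq b$. Separation can always be arranged.

\begin{lemma}\label{lem.merge}
Suppose that $g \geq 0$ and that $\cU$ has $k$ members and $j$-excess $D$. Then there is a $(j,g)$-separated family $\cU'$ with at most $k$ members, $j$-excess at most $D+kg$, and $\Omega(\cU') \subseteq \Omega(\cU)$.
\end{lemma}
\begin{proof}
If $\dim (U_a \cap U_b)>j-g$ then replace $U_a$ and $U_b$ by $U_a+U_b$. This increases the excess by at most $g$, and it can be done fewer than $k$ times.
\end{proof}

Say that $f$ is \textit{$m$-light at scale $j$} if there is some $0<\lambda \leq 2^{-j}/m$ with
\[
\sum_{|\wh{f}(r)| \geq \lambda}\min\{|\wh{f}(r)|,2^{-j}\} \leq m \quad\text{and}\quad \sum_{|\wh{f}(r)|<\lambda}\wh{f}(r)^2 \leq m^{-3}2^{-j}.
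\]
The Fourier coefficients of a subspace of codimension at most $j$ lie in $2^{-j}\Z$. We measure how far $f$ is from having this property, away from a family $\cU$, by
\[
\cE_j(f;\cU):=2^{-j}\sum_{r \in \Omega(\cU)}\|2^j\wh{f}(r)\|_\T^2.
\]
There are three steps. The first is to find a family for which this quantity is small.

\begin{proposition}\label{prop.cover}
Suppose that $m$ is sufficiently large, $j \geq 2$, and $f$ is integer-valued and $m$-light at scale $j$. Then there is a $(j,10k)$-separated family $\cU$ with $k=O(m)$ members and $j$-excess $O(m^2\log m)$ such that $\cE_j(f;\cU)=O(m^{-3})$.
\end{proposition}

The second is to make it vanish by changing $f$ on a sparse set.

\begin{proposition}\label{prop.round}
There is an absolute $c>0$ with the following property. Suppose that $j \geq 1$; $\cU$ is a $(j,10k)$-separated family with $k$ members; and $f$ is integer-valued with $\cE_j(f;\cU) \leq ck^{-2}$. Then there is an integer-valued $u$ with $\|u\|_2^2 \leq 2^{-j-3}$ and $\cE_j(f-u;\cU)=0$.
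\end{proposition}

The third deals with sparse functions whose spectrum is covered exactly.

\begin{proposition}\label{prop.split}
Suppose that $\cU$ has $k$ members and $j$-excess $D$, and that $F$ is integer-valued with $\|F\|_1 \leq 2^{-j}$ and $\wh{F}=0$ on $\Omega(\cU)$. Then for some $D'=D+O(k\log 2k)$ the function $F$ is a signed sum of at most $2^{D'}$ indicator functions of subspaces, all of codimension between $j-2$ and $j+D'$.
\end{proposition}

Their proofs are in \S\ref{sec.cover}, \S\ref{sec.round} and \S\ref{sec.split} respectively. With $c$ as in Proposition \ref{prop.round}, put
\[
c_0:=c/8, \qquad a_i:=2^if^*(2^i), \qquad N(f):=|\{i \geq 0: a_i \geq c_0\}|.
\]
Everything in the introduction will be deduced from the next result.

\begin{theorem}\label{thm.det}
Suppose that $m$ is sufficiently large, and that $f$ is integer-valued, has $\|f\|_w \leq m$, and is $m$-light at every scale $j \geq 2$. Then $f=\sum_{i=1}^L\pm1_{V_i}$, with at most $\exp(O(m^2\log m))$ of the subspaces $V_i$ of any one dimension, and
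\[
L \leq (N(f)+1)\exp(O(m^2\log m)).
\]
\end{theorem}
\begin{proof}
Call $j \geq 2$ \textit{quiet} if $\cE_j(f;(\{0\})) \leq c$, and in that case put $\cU_j:=(\{0\})$. For other $j \geq 2$ take $\cU_j$ from Proposition \ref{prop.cover}. As $m$ is large, Proposition \ref{prop.round} applies in both cases. It gives an integer-valued $u_j$ with
\[
\|u_j\|_1 \leq \|u_j\|_2^2 \leq 2^{-j-3} \quad\text{and}\quad \wh{f}(r)-\wh{u_j}(r) \in 2^{-j}\Z \text{ for all } r \in \Omega(\cU_j).
\]
For $j \geq n$ the first of these forces $u_j=0$. So $f=\sum_{j \geq 1}f_j$, where $f_1:=f-u_2$ and $f_j:=u_j-u_{j+1}$ for $j \geq 2$.

Let $j \geq 2$. On $\Omega(\cU_j)\cap\Omega(\cU_{j+1})$ the coefficients of $f_j$ lie in $2^{-j-1}\Z$. They have modulus at most $\|f_j\|_1 \leq 2^{-j-2}$, so they vanish there. Apply Proposition \ref{prop.split} to the concatenation of $\cU_j$ and $\cU_{j+1}$. It writes $f_j$ as a signed sum of $\exp(O(m^2\log m))$ indicator functions of subspaces of codimension $j+O(m^2\log m)$. Moreover, if $j$ and $j+1$ are both quiet then $f_j$ is constant, and hence zero.

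In the same way $\wh{f_1}(r)=0$ whenever $r \in \Omega(\cU_2)$ and $|\wh{f}(r)|<1/8$. At most $8m$ values of $r$ have $|\wh{f}(r)| \geq 1/8$, so $f_1$ is constant on the cosets of a subspace $V$ of codimension $O(m^2\log m)$. We have $\|f_1\|_1 \leq \|f\|_2+1 \leq 2m+1$, and
\begin{equation}\label{eqn.coset}
1_{y+V}=1_{V+\langle y\rangle}-1_V \quad\text{for } y \notin V.
\end{equation}
Thus $f_1$ is also a signed sum of $\exp(O(m^2\log m))$ indicator functions of subspaces. Only $O(m^2\log m)$ values of $j$ contribute to any one dimension, which proves the first assertion.

For the second it is enough to show that $O(N(f)\log m)$ scales fail to be quiet. Grouping the Fourier coefficients dyadically by rank gives
\[
\cE_j(f;(\{0\})) \leq 2^{-j}\sum_{s\geq 1}\min\{4^jf^*(s)^2,1\} \leq \sum_{i \geq 0}\min\{a_i^22^{j-i},2^{i-j}\}.
\]
Let $R$ be a natural number. If $a_i<c_0$ whenever $|i-j| \leq R$, then the last sum is at most $4c_0+(m^2+1)2^{-R}$. For a suitable $R=O(\log m)$ this is at most $c$. So every scale which is not quiet is within $R$ of some $i$ counted by $N(f)$.
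\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We may assume that $f \neq 0$, so that $\|f\|_A \geq 1$, and that $K$ is large. Given $j$, let $\lambda:=K^{-7}2^{-j}$. Then
\[
\sum_{|\wh{f}(r)| \geq \lambda}\min\{|\wh{f}(r)|,2^{-j}\} \leq \int_0^{2^{-j}}\frac{K\,dy}{\max\{y,\lambda\}}=K(1+7\log K)
\]
and
\[
\sum_{|\wh{f}(r)|<\lambda}\wh{f}(r)^2 \leq \int_0^\lambda 2y\cdot\frac{K}{y}\,dy=2K^{-6}2^{-j}.
\]
So Theorem \ref{thm.det} applies with $m:=8K\log K$. It gives the bound in each dimension, and
\begin{equation}\label{eqn.total}
L \leq (N(f)+1)\exp(O(K^2\log^3K)).
\end{equation}
Finally $c_0N(f) \leq \sum_ia_i \leq 2\|f\|_A$.
\end{proof}

If $\|f\|_A \leq M$ then $f$ is $M$-light at every scale (take $\lambda$ very small). This gives the bound $\exp(O(M^2\log M))$ mentioned in the introduction.

\begin{proof}[Proof of Corollary \ref{cor.lor}]
Since $f^*$ is decreasing, $\sum_ia_i^q=O_q(M^q)$. Hence $\|f\|_w \leq 2\max_i a_i=O_q(M)$ and $N(f)=O_q(M^q)$. Now use \eqref{eqn.total}.
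\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.sym}]
The function $1_{V_1}+\dots+1_{V_L}$ takes the value $L$ at $0$, so it has no representation with fewer than $L$ terms. Thus (1) implies (2).

Assume (2) and let $\|f^*\|_X \leq M$. By \eqref{eqn.total} it suffices to bound $\max_ia_i$ and $N(f)$ in terms of $M$. A sign-invariant norm is monotone in the moduli of the entries. Fix a chain $H_0 \supset \dots \supset H_n$ in which $H_i$ has codimension $i$. For $i \leq n$ we have $(\lfloor a_i\rfloor1_{H_i})^* \leq f^*$, and so (2) bounds $a_i$. Next let $I:=\{i:a_i \geq c_0\}$ and $F:=\sum_{i \in I}1_{H_i}$. Then
\[
F^*(s)=\sum_{i \in I,\ 2^i \geq s}2^{-i} \leq \frac{2}{c_0}f^*(s),
\]
as one sees by considering the least $i$ in the sum. So (2) also bounds $|I|=N(f)$.
\end{proof}

We finish the section with the easy converse to Theorem \ref{thm.main}.

\begin{lemma}\label{lem.conv}
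If $f=\sum_i\pm1_{V_i}$, with at most $B \geq 1$ of the subspaces of any one dimension, then $\|f\|_w=O(B\log 2B)$.
\end{lemma}
\begin{proof}
If $V$ has density $\rho$ then $\wh{1_V}=\rho1_{V^\perp}$ and $|V^\perp|=1/\rho$. Fix $\lambda>0$. The terms with $\rho \geq \lambda$ involve at most $2B/\lambda$ frequencies. Those with $\rho<\lambda/(4B)$ contribute at most $\lambda/2$ to each coefficient. The others have total spectral norm $O(B\log 2B)$. So $|\wh{f}(r)| \geq \lambda$ for only $O(\lambda^{-1}B\log 2B)$ values of $r$.
\end{proof}

\section{Random slices}\label{sec.slice}

Restricting $2^j\wh{f}$ to a coset of codimension $j$ produces the Fourier transform of another integer-valued function. Gopalan, O'Donnell, Servedio, Shpilka and Wimmer \cite{gossw} used random cosets in this way to show that the coefficients of a nearly sparse Boolean function are nearly dyadic rationals. We shall need random cosets which miss a given family.

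Throughout this section $j \geq 1$ and $\cU=(U_1,\dots,U_k)$ is $(j,g)$-separated with $g \geq 10k$. Write $\Omega:=\Omega(\cU)$. Note that $k \leq j$, since if $k \geq 2$ then separation forces $j \geq g$. Choose
\[
h_a \in U_a^\perp \text{ for } 1 \leq a \leq k, \qquad h_a \in G \text{ for } k<a \leq j,
\]
uniformly and independently, and put $h_I:=\sum_{a \in I}h_a$. For $k \leq i \leq j$ define
\[
W_i:=\{r:r^th_1=\dots=r^th_i=1\}
\]
and
\[
\Delta_i\phi(x):=\sum_{I \subseteq [i]}(-1)^{|I|}\phi(x+h_I)=2^i\sum_{r \in W_i}\wh{\phi}(r)\chi_r(x).
\]
The operator $\Delta_i$ preserves integer-valued functions. We always have $W_i \subseteq \Omega$, and each $r \in \Omega$ lies in $W_i$ with probability $2^{-i}$. In particular
\begin{equation}\label{eqn.l2}
\E\|\Delta_i\phi\|_2^2=2^i\|\phi\|_2^2 \quad\text{if $\wh{\phi}$ is supported on $\Omega$.}
\end{equation}
If $I \subseteq [k]$ then $h_I$ is uniform on $(\bigcap_{a \in I}U_a)^\perp$. So \eqref{eqn.proj} gives
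\begin{equation}\label{eqn.far}
\E|\psi(x+h_I)| \leq 2^{j-g}\|\psi\|_1 \quad\text{for all } \psi:G \to \R,\ x \in G, \text{ and } I \subseteq [k] \text{ with } |I| \geq 2.
\end{equation}

Our first lemma says that conditioning on one frequency has little effect on the others.

\begin{lemma}\label{lem.cond}
Suppose that $v:\Omega \to [0,\infty)$ and $r \in \Omega$. Conditional on $r \in W_j$, each of
\[
2^{k-j}\sum_{r' \in W_k}v(r') \quad\text{and}\quad \sum_{r' \in W_j\setminus\{r\}}v(r')
\]
has expectation at most $2^{1-j}\sum_{r' \in \Omega} v(r')+\frac{1}{2}\max v$.
\end{lemma}
\begin{proof}
Let $\nu(s)$ be the number of $a$ with $s \in U_a$. For $r' \in \Omega$ and $a \leq k$, the bits $r^th_a$ and $r'^th_a$ are equal if $r+r' \in U_a$, and are independent otherwise. For $a>k$ they are independent unless $r'=r$. Both expectations are therefore at most $2^{-j}\sum_{r' \in \Omega}2^{\nu(r+r')}v(r')$. At most $k^22^{j-g}$ elements $s$ have $\nu(s) \geq 2$. Their contribution is at most $k^22^{k-g}\max v \leq \frac12\max v$.
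\end{proof}

The second says that, although $\Delta_k\phi$ is a sum of $2^k$ translates of $\phi$, it is seldom much larger than the largest of them.

\begin{lemma}\label{lem.cube}
Suppose that $\phi:G \to \R$ and $\beta>0$. If $x \in G$ is uniform and independent of the $h_a$ then
\[
2^{j-k}\P(|\Delta_k\phi(x)|>3\beta) \leq 2^j\P(|\phi(x)|>\beta)+2^{5k-g}\beta^{-4}\left(2^j\|\phi\|_2^2\right)^2.
\]
\end{lemma}
\begin{proof}
The set $Y:=\{|\phi|>2^{-k}\beta\}$ has density $\eta \leq 4^k\beta^{-2}\|\phi\|_2^2$. If $I,J \subseteq [k]$ differ in at least two elements, then by \eqref{eqn.far} the probability that $x+h_I$ and $x+h_J$ both lie in $Y$ is at most $2^{j-g}\eta^2$. So outside an event of probability $4^k2^{j-g}\eta^2$, any two sets $I$ with $x+h_I \in Y$ differ in exactly one element. There are then at most two such sets, and hence
\[
|\Delta_k\phi(x)| \leq 2\max_I|\phi(x+h_I)|+\beta.
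\]
The maximum exceeds $\beta$ with probability at most $2^k\P(|\phi(x)|>\beta)$, and the lemma follows.
\end{proof}

\section{Rounding away from a family}\label{sec.round}

This section is devoted to the following.

\begin{proposition*}[Proposition \ref{prop.round}]
There is an absolute $c>0$ with the following property. Suppose that $j \geq 1$; $\cU$ is a $(j,10k)$-separated family with $k$ members; and $f$ is integer-valued with $\cE_j(f;\cU) \leq ck^{-2}$. Then there is an integer-valued $u$ with $\|u\|_2^2 \leq 2^{-j-3}$ and $\cE_j(f-u;\cU)=0$.
\end{proposition*}

We find $u$ by examining random cubes through each point, much as in the local correction of Reed--Muller codes \cite{akklr}. To show that nothing is left over we use that $\E X^2 \leq \E X^4$ for an integer-valued random variable $X$. This device is familiar from Venkov's work on lattices \cite{ven}.

\begin{proof}
We use the notation of \S\ref{sec.slice} with $g=10k$, and write $\cE:=\cE_j(f;\cU)$. We may assume that $\Omega$ is non-empty. For $r \in \Omega$ let $t(r) \in [-\frac12,\frac12]$ be congruent to $2^j\wh{f}(r)$ modulo $1$, and put $\phi:=2^{-j}\sum_{r \in \Omega}t(r)\chi_r$. Then $2^j\|\phi\|_2^2=\cE$. Also $\Delta_j\phi=\sum_{r \in W_j}t(r)\chi_r$ is congruent to $\Delta_jf$ modulo $1$, so it is integer-valued.

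\emph{Step 1: $t$ is uniformly small.} If $r \in W_j$ then integrality gives
\[
|t(r)| \leq \Big|\sum_{r' \in W_j\setminus\{r\}}t(r')\chi_{r'}(x)\Big| \quad\text{for all } x.
\]
By Parseval's theorem $t(r)^2 \leq \sum_{r' \in W_j\setminus\{r\}}t(r')^2$. Lemma \ref{lem.cond} now gives $t(r)^2 \leq 2\cE+\frac12\max t^2$ for every $r \in \Omega$, and so
\begin{equation}\label{eqn.tmax}
\max|t| \leq 2\sqrt{\cE}.
\end{equation}

\emph{Step 2: the construction of $u$.} Fix $x \in G$. We have
\[
\Delta_j\phi(x)-\Delta_k\phi(x)=\sum_{\emptyset \neq I \subseteq \{k+1,\dots,j\}}(-1)^{|I|}\Delta_k\phi(x+h_I).
\]
Given $h_1,\dots,h_k$, the summands are pairwise independent with mean zero. By \eqref{eqn.l2} the sum therefore has mean square at most $2^{j-k}\E\|\Delta_k\phi\|_2^2=\cE$. By \eqref{eqn.far} applied to $\phi^2$, the terms of $\Delta_k\phi(x)$ with $|I| \geq 2$ have total expected modulus at most $2^{k-g/2}\sqrt{\cE} \leq \sqrt{\cE}$. As $\Delta_j\phi(x) \in \Z$, we conclude that
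\[
\E\Big\|\phi(x)-\sum_{a=1}^k\phi(x+h_a)\Big\|_\T \leq 2\sqrt{\cE}.
\]
Put $z:=e(\phi)$ and $z_a:=P_{U_a}z$. Since $h_1,\dots,h_k$ are independent, it follows that
\begin{equation}\label{eqn.prod}
\Big|z(x)-\prod_{a=1}^kz_a(x)\Big| \leq 4\pi\sqrt{\cE} \quad\text{for all } x \in G.
\end{equation}
For small $c$ this shows that the $z_a$ do not vanish. Write $z_a=|z_a|e(\theta_a)$ with $\theta_a \in (-\frac12,\frac12]$, and put $\theta:=\sum_a\theta_a$. Each $\theta_a$ is constant on cosets of $U_a^\perp$, so $\wh{\theta}=0$ on $\Omega$.

We use the inequality $\|y\|_\T \leq |\rho e(y)-1|$, which is valid for all $\rho \geq 0$, twice. Together with \eqref{eqn.prod} it gives $\|\phi(x)-\theta(x)\|_\T \leq 4\pi\sqrt{\cE}$ for all $x$. It also gives $|\theta_a| \leq |z_a-1| \leq 2\pi P_{U_a}|\phi|$, whence $\|\phi-\theta\|_2 =O(k\|\phi\|_2)$.

Let $u(x)$ be the nearest integer to $\phi(x)-\theta(x)$, and put $\phi_1:=\phi-\theta-u$. Then $|u| \leq 2|\phi-\theta|$ and $|\phi_1| \leq |\phi-\theta|$. Hence
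\begin{equation}\label{eqn.u}
2^j\|u\|_2^2=O(c), \qquad 2^j\|\phi_1\|_2^2=O(c), \qquad \|\phi_1\|_\infty=O(\sqrt{c}/k).
\end{equation}
In particular $\|u\|_2^2 \leq 2^{-j-3}$ if $c$ is small.

\emph{Step 3: nothing remains.} For $r \in \Omega$ put $t_2(r):=t(r)-2^j\wh{u}(r)=2^j\wh{\phi_1}(r)$. It is enough to show that $t_2=0$. Let
\[
\phi_2:=2^{-j}\sum_{r \in \Omega}t_2(r)\chi_r=\prod_{a=1}^k(1-P_{U_a})\phi_1 \quad\text{and}\quad \cE':=2^j\|\phi_2\|_2^2.
\]
Expand the product. Applying \eqref{eqn.far} and the Cauchy--Schwarz inequality to the terms with two or more projections, we get
\[
\|\phi_2\|_\infty \leq (k+1)\|\phi_1\|_\infty+2^k\left(2^{j-g}\|\phi_1\|_2^2\right)^{1/2}.
\]
Also $\|\phi_2\|_2 \leq \|\phi_1\|_2$, and $|\wh{u}(r)| \leq \|u\|_1 \leq \|u\|_2^2$. By \eqref{eqn.tmax} and \eqref{eqn.u} we can therefore fix $c$ so small that
\[
\|\phi_2\|_\infty \leq \tfrac{1}{10}, \qquad \max|t_2| \leq \tfrac{1}{10}, \qquad \cE' \leq \tfrac{1}{100}.
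\]

Let $x$ be uniform and consider
\[
X:=\sum_{r \in W_j}t_2(r)\chi_r(x)=\Delta_j\phi(x)-\Delta_ju(x).
\]
This is an integer, and $\E X^2=\cE'$. The average of $X^4$ over $x$ is the sum of $t_2(r_1)\cdots t_2(r_4)$ over the quadruples in $W_j$ with sum zero. A quadruple with a repeated entry consists of two equal pairs. Such quadruples give non-negative terms, with total at most $3(\sum_{r \in W_j}t_2(r)^2)^2$.

Any three distinct elements of $W_k$ are linearly independent, because they all have $r^th_1=1$. So, given $h_1,\dots,h_k$, a zero-sum quadruple of distinct elements of $W_k$ lies in $W_j$ with probability $2^{-3(j-k)}$. The sum over all zero-sum quadruples in $W_k$ is $2^{4(j-k)}\|\Delta_k\phi_2\|_4^4$, and discarding those with a repeated entry can only decrease it. Thus
\[
\E X^4 \leq 3\,\E\Big(\sum_{r \in W_j}t_2(r)^2\Big)^2+2^{j-k}\E\|\Delta_k\phi_2\|_4^4.
\]
By Lemma \ref{lem.cond} the first term is at most $3\cE'(2\cE'+\frac32\max t_2^2) \leq \frac14\cE'$. For the second we split according to whether $|\Delta_k\phi_2| \leq \frac{3}{10}$. We use \eqref{eqn.l2}, the bound $|\Delta_k\phi_2| \leq 2^k/10$, and Lemma \ref{lem.cube} with $\beta=\frac{1}{10}$. These show that the second term is at most
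\[
\tfrac{9}{100}\cE'+2^{9k-g}\cE'^2 \leq \tfrac14\cE'.
\]
Hence $\cE'=\E X^2 \leq \E X^4 \leq \frac12\cE'$, and so $\cE'=0$.
\end{proof}

\section{Covering one scale of the spectrum}\label{sec.cover}

We now turn to the part of the argument which uses additive combinatorics.

\begin{proposition*}[Proposition \ref{prop.cover}]
Suppose that $m$ is sufficiently large, $j \geq 2$, and $f$ is integer-valued and $m$-light at scale $j$. Then there is a $(j,10k)$-separated family $\cU$ with $k=O(m)$ members and $j$-excess $O(m^2\log m)$ such that $\cE_j(f;\cU)=O(m^{-3})$.
\end{proposition*}

The plan is to remove heavy subspaces greedily, and then to show that a slice of what remains has too few linear relations to be integer-valued, unless it is negligible. That integrality forces relations is the idea behind the work of M\'ela \cite{mel} and the arithmetic connectivity of \cite{gs2,san}. We need a weighted form of it. By a \textit{circuit} we mean a minimal non-empty subset of $G$ with sum zero.

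\begin{lemma}\label{lem.circ}
Suppose that $W,S \subseteq G$ and that $\sum_{r \in W}t(r)\chi_r$ is integer-valued. Put $v:=|\sin 2\pi t|1_S$ and
\[
\sigma:=\sum_{r \in W}v(r)^2, \qquad \tau:=\sum_{r \in W\setminus S}t(r)^2, \qquad \kappa:=\sum_{\substack{T \subseteq W\\ T\text{ a circuit}}}\ \prod_{r \in T}2v(r).
\]
If $\tau \leq 1/40$ then $\sigma \leq 2\kappa+80\tau$.
\end{lemma}
\begin{proof}
Let $Z:=\E_xe(\sum_{r \in W\cap S}t(r)\chi_r(x))$. By integrality and Parseval's theorem,
\[
\operatorname{Re}Z=\E_x\cos\Big(2\pi\sum_{r \in W\setminus S}t(r)\chi_r(x)\Big) \geq 1-2\pi^2\tau \geq \exp(-40\tau).
\]
On the other hand $Z=\E_x\prod_{r \in W\cap S}(\cos 2\pi t(r)+\mathrm{i}\chi_r(x)\sin 2\pi t(r))$. On $S$ we have $|\cos 2\pi t| \leq \exp(-v^2/2)$ and $|\sin 2\pi t| \leq 2v\exp(-v^2/2)$. Expanding the product therefore gives
\[
|Z| \leq \exp(-\sigma/2)\sum_{\substack{T \subseteq W\\ \sum_{r \in T}r=0}}\ \prod_{r \in T}2v(r).
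\]
Every set with sum zero is a disjoint union of circuits, so the last sum is at most $\exp(\kappa)$. Comparing the two estimates proves the lemma.
\end{proof}

Circuits will be counted by moments, which the next lemma controls. It uses two known results.

The Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{tv} and the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite[Theorem 1.2]{ggmt} together give the following. If $Q \geq 2$ and a non-empty $A \subseteq G$ has at least $|A|^3/Q$ quadruples with sum zero, then there is $V \leq G$ with $|V| \leq |A|$, some coset of which contains at least $Q^{-O(1)}|A|$ elements of $A$.

Edmonds' matroid polytope theorem \cite{edm} says the following. If $y$ is a non-negative function on a matroid, and its sum over every set is at most the rank of that set, then $y$ is a convex combination of indicator functions of independent sets. We use this to obtain a weighted form of Rudin's inequality.

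From now on $\delta:=1/20$, and $w(B):=\sum_{r \in B}w(r)$ for a weight $w$.

\begin{lemma}\label{lem.tail}
There is an absolute $C \geq 1$ with the following property. Let $m \geq 3$, $l \geq 0$ and $\epsilon:=1/(Cm\log m)$. Suppose that $w:G \to [0,2^{-l}]$ has $w(G) \leq 7m$ and
\begin{equation}\label{eqn.spread}
w(U) \leq \delta/8+\epsilon(\dim U-l)_+ \quad\text{for all } U \leq G.
\end{equation}
Then $\phi:=\sum_rw(r)\chi_r$ satisfies
\[
2^l\P_x(|\phi(x)|>\beta) \leq m^{-3}\exp(-40\beta) \quad\text{for all } \beta \geq \delta.
\]
\end{lemma}
\begin{proof}
Suppose that $A:=\{|\phi|>\beta\}$ has density $\alpha>2^{-l}m^{-3}\exp(-40\beta)$. Put $p:=\beta+\log m$, and note that $p=O(\beta\log m)$. No implied constant in this proof depends on $C$.

Let $\psi:=1_A\sgn\phi$. By H\"older's inequality
\[
(\alpha\beta)^4 \leq \Big(\sum_r\wh{\psi}(r)w(r)\Big)^4 \leq \Big(\sum_rw(r)^{4/3}\Big)^3\sum_r\wh{\psi}(r)^4 \leq 2^{-l}(7m)^3\sum_r\wh{\psi}(r)^4.
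\]
The number of quadruples in $A$ with sum zero is at least $|G|^3\sum_r\wh{\psi}(r)^4$, and so at least $\exp(-O(p))|A|^3$. By the first result quoted above, there are an absolute $C_1$ and a subspace $V$ such that $\dim V^\perp \leq l+C_1p$ and $A$ has density at least $\exp(-C_1p)$ on some coset of $V$.

Choose $U \supseteq V^\perp$ to maximise $w(U)-2\epsilon\dim U$, and let $s:=\dim U-\dim V^\perp$. By maximality and \eqref{eqn.spread},
\[
2\epsilon s \leq w(U) \leq \delta/8+\epsilon(s+C_1p).
\]
It follows that $w(U) \leq \delta/4+2\epsilon C_1p$, which is at most $\beta/2$ if $C$ is large. Thus $\phi':=\phi-P_U\phi$ has $|\phi'|>\beta/2$ on $A$. Since $U^\perp \leq V$, averaging gives a coset $H$ of $U^\perp$ with
\begin{equation}\label{eqn.big}
\P_{x \in H}(|\phi'(x)|>\beta/2) \geq \exp(-C_1p).
\end{equation}

Let $R:=\lceil 7m/(2\epsilon)\rceil \leq 4m/\epsilon$. Consider the matroid on $G\setminus U$ whose independent sets are the sets of size at most $R$ that are linearly independent modulo $U$. Maximality gives $w(U'\setminus U) \leq 2\epsilon(\dim U'-\dim U)$ for every subspace $U' \supseteq U$, and also $w(G) \leq 2\epsilon R$. So Edmonds' theorem applies to $w/(2\epsilon)$. It provides a random independent set $I$ with
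\[
\phi'=2\epsilon\,\E_I\sum_{r \in I}\chi_r.
\]
For each $I$, the characters $(\chi_r)_{r \in I}$ are independent uniform signs on $H$. By Jensen's inequality,
\[
\E_{x \in H}\exp(y\phi'(x)) \leq \exp(2y^2\epsilon^2R) \leq \exp(8y^2\epsilon m) \quad\text{for all } y \in \R.
\]
The left side of \eqref{eqn.big} is therefore at most
\[
2\exp\Big(-\frac{\beta^2}{128\epsilon m}\Big)=2\exp\Big(-\frac{C\beta^2\log m}{128}\Big).
\]
Since $p=O(\beta^2\log m)$, this is a contradiction when $C$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.cover}]
Take $\lambda$ from the definition of lightness, and put
\[
l:=j-1, \quad S:=\{|\wh{f}| \geq \lambda\}, \quad t:=2^l\wh{f}, \quad v:=|\sin 2\pi t|1_S, \quad w:=2^{-l}v.
\]
Lightness gives
\begin{equation}\label{eqn.light}
w(G) \leq 7m, \qquad 2^{-l}\sum_{r \notin S}t(r)^2 \leq m^{-3}, \qquad |t(r)| \leq 1/m \text{ for } r \notin S.
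\end{equation}

Let $\epsilon$ be as in Lemma \ref{lem.tail}, and begin with the family $\cU=(\{0\})$. For as long as some subspace $U$ has
\[
w(U\cap\Omega(\cU))>\delta/8+\epsilon(\dim U-l)_+,
\]
add it to $\cU$. By \eqref{eqn.light} this stops with $O(m)$ members and $l$-excess at most $7m/\epsilon=O(m^2\log m)$. Now apply Lemma \ref{lem.merge} with $g:=C_2m$, where $C_2$ is a large absolute constant. We arrive at an $(l,g)$-separated family, still called $\cU$, with $l$-excess $O(m^2\log m)$. It has $k=O(m)$ members, with an implied constant independent of $C_2$, so we may assume that $g \geq 10k$.

Writing $\Omega:=\Omega(\cU)$, the weight $w1_\Omega$ satisfies \eqref{eqn.spread}. The family $\cU$ is also $(j,10k)$-separated, and its $j$-excess is at most its $l$-excess. It remains to bound $\cE_j(f;\cU)$. Put
\[
\phi:=\sum_{r \in \Omega}w(r)\chi_r \quad\text{and}\quad \cS:=2^l\|\phi\|_2^2=2^{-l}\sum_{r \in \Omega}v(r)^2 \leq 7m.
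\]
On $S$ we have $\|2^j\wh{f}\|_\T=\|2t\|_\T \leq v$. So by \eqref{eqn.light} it is enough to prove that $\cS=O(m^{-3})$.

We use the slices of \S\ref{sec.slice} with $l$ in place of $j$. The function $\Delta_lf=\sum_{r \in W_l}t(r)\chi_r$ is integer-valued. Let $\sigma$, $\tau$ and $\kappa$ be as in Lemma \ref{lem.circ} with $W=W_l$, so that $\E\sigma=\cS$ and $\E\tau \leq m^{-3}$. Put
\[
F:=\Delta_k\phi=2^{k-l}\sum_{r \in W_k}v(r)\chi_r,
\]
and let $\cG$ be the event that $\|F\|_A \leq 60m$ and $\tau \leq 1/40$.

Let $r \in S\cap\Omega$ and condition on $r \in W_l$. By Lemma \ref{lem.cond} and \eqref{eqn.light}, the conditional expectations of $\|F\|_A$ and $\tau$ are at most $15m$ and $3m^{-2}$ respectively. Markov's inequality gives $\P(\cG\mid r \in W_l) \geq \frac12$. Hence $\E(\sigma1_\cG) \geq \frac12\cS$, and by Lemma \ref{lem.circ}
\begin{equation}\label{eqn.key}
\tfrac12\cS \leq 2\,\E(\kappa1_\cG)+80m^{-3}.
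\end{equation}

Every element of $W_k$ has $r^th_1=1$, so a circuit in $W_k$ has even size $s \geq 4$. It has rank $s-1$, and given $h_1,\dots,h_k$ it lies in $W_l$ with probability $2^{-(l-k)(s-1)}$. The coefficients of $F$ are non-negative, and each such circuit occurs $s!$ times in the expansion of $\E_xF(x)^s$. Therefore
\[
\E(\kappa\mid h_1,\dots,h_k) \leq 2^{l-k}\sum_{s \geq 4}\frac{\E_x|2F(x)|^s}{s!} \leq 2^{l-k}\,\E_xF(x)^4\exp(2|F(x)|).
\]
As $F$ depends only on $h_1,\dots,h_k$, and $\|F\|_\infty \leq \|F\|_A$, it follows that
\[
\E(\kappa1_\cG) \leq 2^{l-k}\,\E\left(F(x)^4\exp(2|F(x)|)1_{\{|F(x)| \leq 60m\}}\right).
\]

By \eqref{eqn.l2}, the range $|F(x)| \leq 3\delta$ contributes at most $9\delta^2\exp(6\delta)\cS \leq \frac18\cS$. The rest is covered by the ranges $3\beta<|F(x)| \leq 6\beta$ with $\beta \in \{\delta,2\delta,4\delta,\dots\}$ and $\beta \leq 20m$. On such a range the integrand is at most $\exp(36\beta)$. By Lemmas \ref{lem.cube} and \ref{lem.tail}, its contribution is at most
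\[
\exp(36\beta)\left(m^{-3}\exp(-40\beta)+2^{5k-g}\beta^{-4}(7m)^2\right).
\]
These contributions sum to $O(m^{-3})+O(m^2\exp(720m)2^{5k-g})$, which is $O(m^{-3})$ once $C_2$ is large enough. Substituting into \eqref{eqn.key} gives $\frac12\cS \leq \frac14\cS+O(m^{-3})$, as required.
\end{proof}

The exponent $2$ in our bounds comes from two places in this proof: the size of $\epsilon$, and the need to separate $O(m)$ subspaces by a gap of order $m$. Both would have to be improved to lower it.

\section{Splitting along a family}\label{sec.split}

It remains to prove the following.

\begin{proposition*}[Proposition \ref{prop.split}]
Suppose that $\cU$ has $k$ members and $j$-excess $D$, and that $F$ is integer-valued with $\|F\|_1 \leq 2^{-j}$ and $\wh{F}=0$ on $\Omega(\cU)$. Then for some $D'=D+O(k\log 2k)$ the function $F$ is a signed sum of at most $2^{D'}$ indicator functions of subspaces, all of codimension between $j-2$ and $j+D'$.
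\end{proposition*}
\begin{proof}
Let $g:=\lceil\log_2(4k^3)\rceil$. By Lemma \ref{lem.merge} we may take $\cU$ to be $(j,g)$-separated, with at most $k$ members and $j$-excess at most $D+kg$. Put $F_a:=P_{U_a}F$. Since $|\wh{F}| \leq 2^{-j}$, and $\wh{F}$ is supported on the union of the $U_a$, we have
\[
\Big\|F-\sum_aF_a\Big\|_\infty \leq 2^{-j}\sum_{a<b}|U_a\cap U_b| \leq k^22^{-g}.
\]
If $h \in U_a^\perp$ then $F_a(x)=F_a(x+h)$, and $F(x+h)$ is an integer. Averaging over $h$ and using \eqref{eqn.proj} gives
\[
\|F_a(x)\|_\T \leq k^22^{-g}+\sum_{b \neq a}P_{U_a}|F_b|(x) \leq k^22^{-g}+\sum_{b \neq a}P_{U_a\cap U_b}|F|(x) \leq 2k^22^{-g}.
\]
Let $F_a'$ be $F_a$ rounded to the nearest integer, with ties rounded down. Then $F-\sum_aF_a'$ is integer-valued and has modulus at most $3k^32^{-g}<1$, so it is zero.

Each $F_a'$ is constant on cosets of $U_a^\perp$, and $\|F_a'\|_1 \leq 2\|F_a\|_1 \leq 2^{1-j}$. It is therefore a signed sum of at most $2^{\dim U_a+1-j}$ indicator functions of such cosets. In particular it vanishes unless $\dim U_a \geq j-1$. Since $\dim U_a \leq j+D+kg$, the result follows from \eqref{eqn.coset}.
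\end{proof}

\end{document}
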